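\documentclass[12pt,oneside]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
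\newcommand{\BT}{\mathrm{BT}}

\begin{document}

\title[Smooth components of the Emerton-Gee stack]{A short proof of smoothness for components of the Emerton-Gee stack for \texorpdfstring{$\GL_2$}{GL2}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2$ and let $K/\Q_p$ be unramified of degree $f$. Guzman, Kansal, Kountouridis, Savoie and Wang proved that, outside an explicit list of Serre weights, the irreducible components of the stack of two-dimensional mod $p$ Galois representations of $K$ are smooth quotients of $\GL_2\times\SL_2^{f-1}$, and they determined the global functions. We give a short proof of their theorem. Over any coefficient ring, a contraction makes the Frobenius matrices constant up to a fixed diagonal factor. All isomorphisms can then be read off from the exponents that occur in a change of basis.
\end{abstract}

\maketitle
\tableofcontents

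\section{Introduction}\label{sec:intro}

Let $K/\Q_p$ be a finite unramified extension, with $p>2$. Caraiani, Emerton, Gee and Savitt \cite{CEGSb} construct a reduced algebraic stack $\cZ$ whose $\overline{\F}_p$-points are the representations $G_K\to\GL_2(\overline{\F}_p)$ that are not tr\`es ramifi\'ee. It is the scheme-theoretic image of a stack of Breuil-Kisin modules with tame descent data under the morphism
\[
\M\longmapsto\M[1/u]
\]
to the stack $\cR$ of \'etale $\varphi$-modules. Its irreducible components $\cZ(\sigma)$ are labelled by the non-Steinberg Serre weights $\sigma$ \cite{CEGSc,CEGSa}. By \cite[Thm.~4.5]{BBH}, they are also components of the reduced part of the Emerton-Gee stack \cite{EG}.

\subsection{Main result}
We reprove the following theorem of Guzman, Kansal, Kountouridis, Savoie and Wang \cite{GKKSW}.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $p>2$, let $K/\Q_p$ be unramified of degree $f$, and let $\sigma=\sigma_{\vec a,\vec b}$ be a non-Steinberg Serre weight. Regard $(b_i)$ as an $f$-periodic sequence, and assume that:
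\begin{enumerate}
\item some $b_i$ differs from $0$;
\item some $b_i$ differs from $p-2$;
\item no run of consecutive terms equals $(0,p-2,\dots,p-2,p-1)$, where $p-2$ is repeated zero or more times.
\end{enumerate}
Then
\[
\cZ(\sigma)\cong\bigl[(\GL_2\times\SL_2^{f-1})\big/(\Gm^{f+1}\ltimes\Ga^f)\bigr].
\]
In particular $\cZ(\sigma)$ is smooth. Moreover $\cO(\cZ(\sigma))\cong\F[x,y][1/y]$.
\end{thm*}

The group is written $\Gm^{f+1}\times\Ga^f$ in \cite{GKKSW}. Ours is the same scheme, acting by the same formula. The symbol $\ltimes$ records the group law for which that formula is an action; see Remark~\ref{rem:action} and Appendix~\ref{app}.

The proof in \cite{GKKSW} adapts an algorithm of Caruso, David and M\'ezard \cite{CDM} to classify Breuil-Kisin modules over Artinian rings, genre by genre. It then needs a second convergence argument to realize the unipotent action, infinitesimal lifting arguments to get from Artinian rings to stacks, and a case analysis of poles to pass to $\cZ$. For $p>3$, Kansal and Savoie \cite{KS} reproved the smoothness assertion, and showed that it fails when (2) or (3) does. Their argument rests on the local charts of Le Hung, M\'ezard and Morra \cite{LHMM} and on the description of components in \cite{BBH}.

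We use none of these results. Besides general facts about stacks, our only input is the construction and basic geometry of the stacks involved, stated in Theorem~\ref{thm:cegs}. The Frobenius matrices of the relevant modules have the form $A_i\diag(v^{b_i+1},1)$ with $A_i\in\GL_2(R[\![v]\!])$. The simplification comes from asking only that the $A_i$ be \emph{constant}. This can be arranged over every $\F$-algebra $R$, by a unique change of basis congruent to $1$ modulo $v$. Multiplication by an invertible constant matrix does not alter the set of exponents in a Laurent series of matrices. One observation about these sets, Lemma~\ref{lem:exponents}, then yields both the group action and the passage to $\cZ$.

\subsection{Outline of the article}
Section~\ref{sec:BK} translates the problem into matrices and proves the two statements on which everything rests, Propositions~\ref{prop:normal} and~\ref{prop:rigid}. In Section~\ref{sec:quotient} we deduce a quotient presentation for a component of the stack of Breuil-Kisin modules and compute its functions. Section~\ref{sec:passage} identifies this component with $\cZ(\sigma)$, and Section~\ref{sec:conclusion} collects the results. The appendix is not needed for the proof.

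\subsection{Attributions}
Several ideas are taken from \cite{GKKSW}: the choice of tame type, the use of an eigenspace for the descent data, the form of the presentation, the identification of a component by its dimension, and the final appeal to properness. Following a pole from one embedding to the next is the idea of \cite[\S4.2]{GKKSW}, and the strings in Lemma~\ref{lem:exponents} already occur, up to signs, in \cite[Lem.~7.1]{GLS}. Straightening a Frobenius conjugation by successive approximation is a standard method; see \cite{PR,CDM,LLHLM,LHMM}. For generic weights, a quotient of the same kind describes Fontaine-Laffaille modules \cite{LLHMPQ}, and the global functions have been computed in any rank \cite{HJKLW,Lee}.

\subsection{Notation and conventions}
Let $k$ be the residue field of $K$, and let $\F$ be a sufficiently large finite field of characteristic $p$. All stacks are over $\F$, and $R$ denotes an arbitrary $\F$-algebra. Label the embeddings $\kappa_i:k\to\F$ by $i\in\Z/f\Z$ so that $\kappa_{i}^p=\kappa_{i-1}$.

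Put $e=p^f-1$, let $\pi'$ be an $e$-th root of a uniformizer of $K$, and set $K'=K(\pi')$ and $\Gamma=\Gal(K'/K)$. The characters $\omega_i:\Gamma\to\F^\times$ given by $\omega_i(\gamma)=\kappa_i(\gamma(\pi')/\pi')$ have order $e$ and satisfy $\omega_i^p=\omega_{i-1}$. We put $v=u^e$, and write $\varphi$ for the $R$-linear substitution $u\mapsto u^p$ on $R(\!(u)\!)$.

Let $B\subset\GL_2$ be the upper triangular subgroup, and let $t(\beta)$ be the diagonal part of $\beta\in B$. With $R$ understood, put
\begin{gather*}
L=\GL_2(R(\!(v)\!)),\qquad L^+=\GL_2(R[\![v]\!]),\\
I=\{g\in L^+: g(0)\in B(R)\},\qquad L_1=\{g\in L^+:g(0)=1\}.
\end{gather*}
Elements of $\GL_2(R)$, and tuples of them, are called \emph{constant}.

\subsubsection{Serre weights}
Throughout, we fix a weight
\[
\sigma=\sigma_{\vec a,\vec b}=\bigotimes_{i=0}^{f-1}({\det}^{a_i}\Sym^{b_i}k^2)\otimes_{k,\kappa_i}\F,\qquad 0\le b_i\le p-1,
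\]
which is non-Steinberg (some $b_i\neq p-1$) and satisfies (1)--(3). Put $r_i=b_i+1$, so that $1\le r_i\le p$. Hypothesis (2) says that some $r_i\ne p-1$. Hypothesis (3) says that $(r_i)$ contains no run $(1,p-1,\dots,p-1,p)$.

\subsubsection{The tame type}
Set
\[
\eta=\prod_i\omega_i^{a_i},\qquad \eta'=\prod_i\omega_i^{a_i+b_i},\qquad \tau=\eta\oplus\eta',\qquad \ell_i=\sum_{j=0}^{f-1}b_{i-j}p^j.
\]
Then
\begin{equation}\label{eq:ell}
\eta'=\omega_i^{\ell_i}\eta,\qquad p\ell_{i-1}=\ell_i+eb_i,\qquad 0<\ell_i<e.
\end{equation}
The two inequalities hold by (1) and because $\sigma$ is non-Steinberg. In particular $\eta\neq\eta'$.

\section{Breuil-Kisin modules with descent}\label{sec:BK}

We use the decomposition of $k\otimes_{\F_p}R$ by the embeddings $\kappa_i$. A \emph{Breuil-Kisin module} $\M$ over $R$, always of height at most one and with descent data from $K'$ to $K$, then consists of the following data for each $i\in\Z/f\Z$:
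\begin{itemize}
\item a finite projective $R[\![u]\!]$-module $\M_i$, with an $R$-linear action of $\Gamma$ that is semilinear for $\gamma(u)=\omega_i(\gamma)u$;
\item a $\Gamma$-equivariant $\varphi$-semilinear map $\varphi:\M_{i-1}\to\M_i$, whose linearization $\Phi_i$ has cokernel killed by $v$.
\end{itemize}
An \emph{\'etale $\varphi$-module} is defined likewise over $R(\!(u)\!)$, with each $\Phi_i$ bijective. We say that $\M$ has \emph{type} $\tau$ if, Zariski locally on $\Spec R$, each $\M_i/u\M_i$ is isomorphic to $\tau\otimes_\F R$. Types of rank one modules are defined in the same way.

\subsection{Inertial bases}
Let $\M$ have type $\tau$. An \emph{inertial basis} of $\M$ is a choice, for each $i$, of a basis $(\varepsilon_i,\varepsilon'_i)$ of $\M_i$ on which $\Gamma$ acts by $(\eta,\eta')$. One exists Zariski locally on $\Spec R$: eigenvectors modulo $u$ lift to eigenvectors because $p\nmid e$, and a lift of a basis is a basis by Nakayama's lemma.

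Given an inertial basis, put $w_i=(u^{\ell_i}\varepsilon_i,\varepsilon_i')$. This is a basis of $\M_i[1/u]$, and $\Gamma$ acts on both of its vectors by $\eta'$. Since $R(\!(u)\!)^\Gamma=R(\!(v)\!)$, a linear or $\varphi$-semilinear map is $\Gamma$-equivariant exactly when its matrix in such bases has entries in $R(\!(v)\!)$. In particular there is a unique $A=(A_i)\in L^f$ with
\begin{equation}\label{eq:frob}
\varphi(w_{i-1})=w_iA_iD_i,\qquad\text{where } D_i=\diag(v^{r_i},1).
\end{equation}
We call $A$ the \emph{tuple} of $\M$ in the given inertial basis. By \eqref{eq:ell}, if $A_i=\begin{psmallmatrix}s_1&s_2\\ s_3&s_4\end{psmallmatrix}$, then the matrix of $\Phi_i$ in the inertial basis itself is
\begin{equation}\label{eq:F}
\begin{pmatrix}vs_1&u^{\ell_i}s_2\\ u^{e-\ell_i}s_3&s_4\end{pmatrix}.
\end{equation}
Conversely, if $A\in(L^+)^f$, then \eqref{eq:F} is integral with determinant $v\det A_i$. So $A$ is the tuple of a Breuil-Kisin module $\M(A)$ of type $\tau$.

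Define a ring endomorphism of $M_2(R(\!(v)\!))$ by $\psi_i(Y)=D_i\varphi(Y)D_i^{-1}$. Explicitly,
\begin{equation}\label{eq:psi}
\psi_i\begin{pmatrix}s_1&s_2\\ s_3&s_4\end{pmatrix}
=\begin{pmatrix}\varphi(s_1)&v^{r_i}\varphi(s_2)\\ v^{-r_i}\varphi(s_3)&\varphi(s_4)\end{pmatrix}.
\end{equation}
Thus $\psi_i$ moves a term of degree $m$ to degree $pm$ or $pm\pm r_i$, according to its position, and no cancellation occurs. Since $r_i\le p$, we have $\psi_i(I)\subset L^+$. Let $L^f$ act on tuples by
\[
(g\cdot A)_i=g_iA_i\,\psi_i(g_{i-1})^{-1}.
\]
The subgroup $I^f$ preserves $(L^+)^f$.

\begin{lemma}\label{lem:dictionary}
Let $\M$ and $\M'$ have inertial bases, with tuples $A$ and $A'$. Taking matrices in the bases $w_i$ identifies the isomorphisms $\M[1/u]\to\M'[1/u]$ with the $g\in L^f$ such that $g\cdot A=A'$. The isomorphisms $\M\to\M'$ correspond to those $g$ that lie in $I^f$.
\end{lemma}

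\begin{proof}
Equivariance for $\Gamma$ means that $g_i\in L$. Compatibility with $\varphi$ means that $g_iA_iD_i=A_i'D_i\varphi(g_{i-1})$, that is, $g\cdot A=A'$. If $g_i=\begin{psmallmatrix}s_1&s_2\\ s_3&s_4\end{psmallmatrix}$, then the matrix of the same map in the inertial bases is $\begin{psmallmatrix}s_1&u^{\ell_i}s_2\\ u^{-\ell_i}s_3&s_4\end{psmallmatrix}$. As $0<\ell_i<e$, this lies in $\GL_2(R[\![u]\!])$ if and only if $g_i\in I$.
\end{proof}

\subsection{Moduli stacks}
Let $\cC^\tau$ be the \emph{fppf} stack of Breuil-Kisin modules of type $\tau$, and $\cR$ that of \'etale $\varphi$-modules of rank two. A determinant condition, which we shall not need, cuts out a closed substack $\cC^{\tau,\BT}\subset\cC^\tau$. We quote the following facts. They do not depend on hypotheses (2) and (3).

\begin{thm}[Caraiani, Emerton, Gee, Savitt]\label{thm:cegs}\leavevmode
\begin{enumerate}
\item[(a)] The stack $\cC^\tau$ is algebraic and of finite type. The morphism $\cC^\tau\to\cR$ is representable by algebraic spaces and proper.
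\item[(b)] The stack $\cC^{\tau,\BT}$ is reduced and of pure dimension $f$. It has an irreducible component $\cC(\sigma)$ whose scheme-theoretic image in $\cR$ is $\cZ(\sigma)$, and which has a dense set of $\overline{\F}_p$-points that are extensions
\[
0\to\N'\to\M\to\N\to0
\]
of the following kind: $\N'$ has type $\eta'$ and each of its $\Phi_i$ is bijective, while $\N$ has type $\eta$ and each of its $\Phi_i$ has image $v\N_i$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Cor.~3.1.8, Prop.~3.3.5]{CEGSb}, and the first sentence of (b) is \cite[Cor.~4.5.3, Prop.~5.2.21]{CEGSb}. The component $\cC(\sigma)$, which carries its reduced structure, is the one attached to the profile $J=\Z/f\Z$. It is constructed from these extensions in \cite[Def.~4.2.12, Lem.~4.2.14]{CEGSc}. That it is a component, with image $\cZ(\overline\sigma(\tau)_J)$, is \cite[Thm.~1.1]{CEGSc} and \cite[Thm.~6.2(5)]{CEGSa}. Since $\eta/\eta'=\prod_i\omega_i^{p-1-b_i}$, the formulas of \cite[\S2]{CEGSa} give $\overline\sigma(\tau)_J=\sigma_{\vec 0,\vec b}\otimes(\eta\circ\det)=\sigma$.

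\begin{defn}\label{defn:X}
Let $\cX(\tau)\subset\cC^\tau$ be the substack of modules whose tuple, Zariski locally on $\Spec R$, lies in $(L^+)^f$.
\end{defn}

By Lemma~\ref{lem:dictionary}, this condition is independent of the inertial basis. It says that the coefficients of all negative powers of $v$ in $A_i$ and $A_i^{-1}$ vanish. Hence $\cX(\tau)$ is a closed substack of $\cC^\tau$.

\subsection{A normal form in rank two}
The first of our two main steps uses hypothesis (2), but not (3).

\begin{prop}\label{prop:normal}
For every $A\in(L^+)^f$ there is a unique $h\in L_1^f$ such that $h^{-1}\cdot A$ is constant.
\end{prop}

\begin{proof}
For $Y\in L^+$, the matrix $N(Y)=Y\,Y(0)^{-1}$ is the only element of $L_1$ such that $N(Y)^{-1}Y$ is constant. So we must solve
\[
h_i=\theta_i(h_{i-1}),\qquad\text{where }\theta_i:L_1\to L_1,\quad \theta_i(Y)=N(A_i\psi_i(Y)).
\]
The solutions correspond, by $h\mapsto h_0$, to the fixed points of $\theta=\theta_f\circ\dots\circ\theta_1$.

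Suppose that $Y\equiv Y'\pmod{v^n}$ with $n\geq2$. By \eqref{eq:psi}, $\psi_i(Y)$ and $\psi_i(Y')$ agree modulo $v^{pn-p}$, and $pn-p\ge n+1$ because $p\geq3$. Hence $\theta_i(Y)\equiv\theta_i(Y')\pmod{v^{n+1}}$ for every $i$.

Now choose $i$ with $r_i\neq p-1$. For $m\geq1$, none of $pm$ and $pm\pm r_i$ equals $1$. So for every $Y\in L_1$, the matrix $\psi_i(Y)=1+\psi_i(Y-1)$ is constant modulo $v^2$. Right multiplication by a constant matrix does not change $N$. Hence $\theta_i(Y)\equiv N(A_i)\pmod{v^2}$, independently of $Y$.

Together, these two statements show that $Y\equiv Y'\pmod{v^n}$ implies $\theta(Y)\equiv\theta(Y')\pmod{v^{n+1}}$ for all $n\ge1$. As $L_1$ is $v$-adically complete, $\theta$ has exactly one fixed point.
\end{proof}

\subsection{Base changes}
Let $B^f$ act on $\GL_2^f$ by
\begin{equation}\label{eq:star}
(\beta\star A)_i=\beta_iA_i\,t(\beta_{i-1})^{-1}.
\end{equation}
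The second main step controls the isomorphisms between \'etale $\varphi$-modules with constant tuples.

\begin{prop}\label{prop:rigid}
Let $A$ and $A'$ be constant, and let $g\in L^f$ satisfy $g\cdot A=A'$. Then $g\in I^f$ and $A'=g(0)\star A$.
\end{prop}

In this situation, let $S_i\subset\Z$ be the set of $n$ such that the coefficient of $v^n$ in $g_i$ is a nonzero matrix. We have
\begin{equation}\label{eq:main}
g_iA_i=A_i'\,\psi_i(g_{i-1}),
\end{equation}
with $A_i$ and $A'_i$ constant and invertible. So $S_i$ is also the set of exponents that occur in $\psi_i(g_{i-1})$.

\begin{lemma}\label{lem:exponents}
If $S_i$ contains $1$ or $-1$, then $r_{i+1}\neq p$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, an element $n=\pm1$ of $S_i$ satisfies $|n-pm|=r_i$ for some $m\in S_{i-1}$. As $r_i\leq p$, either $m=0$ and $r_i=1$, or $m=n$ and $r_i=p-1$. In the second case, repeat the argument at $i-1$. By (2) this process stops, so there is $j\le i$ with $(r_j,\dots,r_i)=(1,p-1,\dots,p-1)$. By (3), $r_{i+1}\ne p$.
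\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $m$ be the least element of $\bigcup_iS_i$, say $m\in S_i$, and suppose that $m<0$. By \eqref{eq:psi}, $S_{i+1}$ has an element $n\le pm+r_{i+1}$. Since $m\le n$, we get
\[
(p-1)|m|\le r_{i+1}\le p.
\]
As $p>2$, this forces $m=-1$. Lemma~\ref{lem:exponents} now gives $r_{i+1}=p-1$, and so $n=m$. Thus $m\in S_{i+1}$, and by induction every $r_j$ equals $p-1$, contrary to (2). Therefore no $g_i$ has a pole. The same applies to $g^{-1}$, so $g\in(L^+)^f$.

Let $s$ be the lower left entry of $g_{i-1}$. By \eqref{eq:main}, $v^{-r_i}\varphi(s)$ has no pole, so $s(0)=0$. Hence $g\in I^f$. A nonzero constant term in $v^{-r_i}\varphi(s)$ would require $r_i=p$ and $1\in S_{i-1}$, which Lemma~\ref{lem:exponents} forbids. So the constant term of $\psi_i(g_{i-1})$ is $t(g_{i-1}(0))$. Setting $v=0$ in \eqref{eq:main} gives $A'=g(0)\star A$.
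\end{proof}

\section{A component of \texorpdfstring{$\cC^{\tau,\BT}$}{C} as a quotient}\label{sec:quotient}

\subsection{The presentation and its functions}
Let $X=\GL_2\times\SL_2^{f-1}\subset\GL_2^f$, with the factor $\GL_2$ at the index $0$. Let $G\subset B^f$ be the subgroup on which $\det\beta_0=\dots=\det\beta_{f-1}$. Its diagonal elements form a split torus of rank $f+1$, so $G\cong\Gm^{f+1}\ltimes\Ga^f$.

\begin{prop}\label{prop:presentation}
The construction $A\mapsto\M(A)$ induces isomorphisms
\[
[X/G]\cong[\GL_2^f/B^f]\cong\cX(\tau),
\]
where both groups act by \eqref{eq:star}.
\end{prop}

\begin{proof}
Let $\mathcal P(R)$ be the groupoid whose objects are the constant tuples, and whose morphisms $A\to A'$ are the isomorphisms $\M(A)\to\M(A')$. By Proposition~\ref{prop:normal} and Lemma~\ref{lem:dictionary}, every object of $\cX(\tau)$ comes Zariski locally from $\mathcal P$. So $\cX(\tau)$ is the stackification of $\mathcal P$.

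By Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:rigid}, $g\mapsto g(0)$ defines a functor from $\mathcal P(R)$ to the action groupoid of $B(R)^f$ on $\GL_2(R)^f$. It is natural in $R$ and is the identity on objects. It is also bijective on morphisms. Indeed, fix a constant $A$ and $\beta\in B(R)^f$. The $g\in I^f$ with $g(0)=\beta$ are the elements $h^{-1}\beta$ with $h\in L_1^f$. Proposition~\ref{prop:normal}, applied to $\beta\cdot A$, says that exactly one of them carries $A$ to a constant tuple. Stackifying gives the second isomorphism.

For the first, note that
\[
\det(\beta\star A)_i=\det A_i\cdot\det\beta_i/\det\beta_{i-1}.
\]
So any $A\in\GL_2(R)^f$ is moved into $X(R)$ by taking $\beta_i=\diag(\det(A_1\cdots A_i)^{-1},1)$ for $0\le i<f$. If $A\in X(R)$, then $\beta\star A\in X(R)$ exactly when $\beta\in G(R)$. The two action groupoids are therefore equivalent.
\end{proof}

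The functions are found by the usual companion matrix argument for class functions on $\GL_2$.

\begin{prop}\label{prop:functions}
We have $\cO(\cX(\tau))=\F[x,y][1/y]$, where $x=\prod_i(A_i)_{22}$ and $y=\prod_i\det A_i$ are algebraically independent.
\end{prop}

\begin{proof}
We must find the $B^f$-invariant functions on $\GL_2^f$. The morphism $\chi=(x,y):\GL_2^f\to\mathbb A^1\times\Gm$ is invariant, and it has the section
\[
s(x,y)=\left(\begin{pmatrix}0&-y\\1&x\end{pmatrix},1,\dots,1\right).
\]
So it suffices to show that $F=F\circ s\circ\chi$ for every invariant function $F$.

Let $A$ be an $\overline{\F}_p$-point with $x(A)\neq0$. A unipotent $\beta$ makes every $A_i$ lower triangular. Taking all $\beta_i=\diag(1,\lambda)$ then scales the lower left entries by $\lambda$, so the closure of the orbit contains a diagonal tuple $(\Delta_i)$. Taking $\beta_i=(\Delta_1\cdots\Delta_i)^{-1}$ for $0\le i<f$ moves this tuple to
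\[
\bigl(\diag(y(A)/x(A),\,x(A)),1,\dots,1\bigr).
\]
Thus $F(A)$ depends only on $\chi(A)$. So $F$ and $F\circ s\circ\chi$ agree on the dense open set $x\neq0$, and hence everywhere.
\end{proof}

\subsection{Identifying the component}

\begin{prop}\label{prop:component}
The closed substacks $\cX(\tau)$ and $\cC(\sigma)$ of $\cC^\tau$ are equal.
\end{prop}

\begin{proof}
Let $\M$ be an extension as in Theorem~\ref{thm:cegs}(b). Choose an inertial basis in which $\varepsilon'_i$ generates $\N'_i$. Then the matrix \eqref{eq:F} is integral and lower triangular, and its diagonal entries are unit multiples of $v$ and $1$. So $s_2=0$, the entries $s_1$ and $s_4$ are units of $\overline{\F}_p[\![v]\!]$, and $s_3$ is integral because $e-\ell_i<e$. Hence $\M$ lies in $\cX(\tau)$.

Such points are dense in the reduced stack $\cC(\sigma)$, which is therefore a closed substack of $\cX(\tau)$, of dimension $f$. By Proposition~\ref{prop:presentation}, $\cX(\tau)$ is reduced and irreducible of dimension $4f-3f=f$. So the two coincide.
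\end{proof}

\section{Passage to the Emerton-Gee stack}\label{sec:passage}

No further computation is needed, because Proposition~\ref{prop:rigid} was proved for changes of basis with arbitrary poles.

\begin{prop}\label{prop:passage}
Inverting $u$ induces an isomorphism $\cX(\tau)\to\cZ(\sigma)$.
\end{prop}

\begin{proof}
Let $\M,\M'\in\cX(\tau)(R)$. We claim that the map of sheaves
\[
\underline{\mathrm{Isom}}(\M,\M')\to\underline{\mathrm{Isom}}(\M[1/u],\M'[1/u])
\]
is an isomorphism. This is local on $\Spec R$, so by Proposition~\ref{prop:normal} we may assume that both modules have constant tuples. Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:rigid} then show that the map is bijective on sections over every $R$-algebra.

Thus $\cX(\tau)\to\cR$ is a monomorphism. It is representable by algebraic spaces and proper, by Theorem~\ref{thm:cegs}(a) and because $\cX(\tau)$ is closed in $\cC^\tau$. So it is a closed immersion \cite[Tags 0418, 04XV]{Stacks}, and hence an isomorphism onto its scheme-theoretic image. That image is $\cZ(\sigma)$, by Proposition~\ref{prop:component} and Theorem~\ref{thm:cegs}(b).
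\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{thm}\label{thm:main}
Let $p>2$, let $K/\Q_p$ be unramified of degree $f$, and let $\sigma=\sigma_{\vec a,\vec b}$ be a non-Steinberg Serre weight such that:
\begin{enumerate}
\item some $b_i$ differs from $0$;
\item some $b_i$ differs from $p-2$;
\item no run of consecutive terms of the periodic sequence $(b_i)$ equals $(0,p-2,\dots,p-2,p-1)$, where $p-2$ is repeated zero or more times.
\end{enumerate}
Then $\cZ(\sigma)\cong[(\GL_2\times\SL_2^{f-1})/(\Gm^{f+1}\ltimes\Ga^f)]$ for the action \eqref{eq:star}. In particular $\cZ(\sigma)$ is smooth. Moreover $\cO(\cZ(\sigma))\cong\F[x,y][1/y]$.
\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:presentation}, \ref{prop:functions} and~\ref{prop:passage}. The quotient is smooth because $X$ and $G$ are smooth.
\end{proof}

\begin{remark}\label{rem:action}
Write the elements of $G$ as $\beta_i=\diag(\lambda^{-1}\rho_i,\mu^{-1}\rho_i^{-1})\,m_i$, with $\rho_0=1$ and $m_i$ upper unipotent. The coordinates $(\lambda,\mu,\rho_1,\dots,\rho_{f-1},m_0,\dots,m_{f-1})$ identify the scheme $G$ with $\Gm^{f+1}\times\Ga^f$. In these coordinates, \eqref{eq:star} is exactly the formula of \cite[\S3.1]{GKKSW}. So the two presentations agree.
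\end{remark}

\appendix
\section{The group law}\label{app}

We check that the product $\Gm^{f+1}\times\Ga^f$ in \cite{GKKSW} cannot in general be read as a direct product of groups, for any action.

\begin{prop}
Let $f=1$, and let $\sigma$ be as in Theorem~\ref{thm:main}. Then $\cZ(\sigma)$ is not the quotient of an affine scheme by the commutative group $\Gm^2\times\Ga$.
\end{prop}

\begin{proof}
Let $U$ and $T$ be the unipotent and diagonal subgroups of $B$. Then $\cZ(\sigma)=[W/T]$, where $W=U\backslash\GL_2$. The bottom row $(c,d)$ and the determinant $y$ identify $W$ with $(\mathbb A^2\smallsetminus\{0\})\times\Gm$, so
\[
H^1(W,\cO)=\bigoplus_{m,n\geq1}c^{-m}d^{-n}\,\F[y^{\pm1}]\neq0.
\]
The torus fixes $d$ and $y$, and scales $c$ by a nontrivial character. Hence $H^1(\cZ(\sigma),\cO)=H^1(W,\cO)^T=0$, and all $\Ga$-torsors over $\cZ(\sigma)$ are trivial. A torsor under $\Gm^2\times\Ga$ therefore has the form $P\times\mathbb A^1$, with $P$ a $\Gm^2$-torsor. If it were affine, then $P$ would be affine, and quasi-coherent sheaves on $\cZ(\sigma)=[P/\Gm^2]$ would have no higher cohomology. Since $W\to\cZ(\sigma)$ is affine, this contradicts $H^1(W,\cO)\ne0$.
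\end{proof}

\end{document}
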